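\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{cla}{Claim}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tsp}{\mathrm{tsp}}
\newcommand{\pc}{\mathrm{pc}}
\newcommand{\odd}{\mathrm{odd}}

\begin{document}

\title{The recoverable traveling salesman problem with metric costs is approximable within 3 for any number of stages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The recoverable traveling salesman problem asks for $m$ tours, each priced by its own metric, that have at least $q$ edges in common and the minimum total cost. The best approximation ratio known for two tours is~4, and no constant ratio is known when both $m$ and $q$ are arbitrary. A deterministic 3-approximation algorithm for all $m$ and $q$ is constructed. It is also shown that the problem is, up to an arbitrarily small error, exactly as approximable as the metric traveling salesman problem in two cases: when $q$ is fixed, and when two tours may differ in only a fixed number of edges.
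\end{abstract}

\section{Introduction}

In the \emph{metric traveling salesman problem} (TSP) the input is a complete graph on a vertex set~$V$, where $|V|=n\geq 3$, and a \emph{metric}~$d$, that is, nonnegative edge costs obeying the triangle inequality. A \emph{tour} is the edge set of a Hamiltonian cycle. We write $\mathcal{T}$ for the set of tours and $\tsp(d)$ for the minimum of $d(X)=\sum_{e\in X}d(e)$ over $X\in\mathcal{T}$. The algorithm of Christofides and Serdyukov~\cite{C76,S78} approximates $\tsp(d)$ within~$3/2$, and a slightly smaller ratio can be reached deterministically~\cite{KKO23}.

This paper deals with the \emph{recoverable} version of TSP, introduced in~\cite{CG16} within the framework of~\cite{LLMS09}. A tour~$X_1$ is selected under a known metric~$d_1$. Then new edge costs are revealed, and a second tour~$X_2$ is formed by replacing at most~$k$ edges of~$X_1$. Suppose that each new cost ranges over an interval, and that the upper ends of the intervals form a metric~$d_2$. The worst case occurs at the upper ends, so the task is to minimize $d_1(X_1)+d_2(X_2)$ subject to $|X_1\cap X_2|\geq n-k$.

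Goerigk, Lendl and Wulf~\cite{GLW21} studied this problem together with its extension to $m$ stages. Given metrics $d_1,\dots,d_m$ on~$V$ and an \emph{intersection parameter} $q\in\{0,\dots,n\}$, the extension reads:
\begin{equation}
\textsc{Rec TSP}:\qquad
\begin{array}{ll}
\min & d_1(X_1)+\dots+d_m(X_m)\\
\text{s.t.} & |X_1\cap\dots\cap X_m|\geq q,\\
 & X_1,\dots,X_m\in\mathcal{T}.
\end{array}
\label{rec}
\end{equation}
We denote the optimal value of~(\ref{rec}) by $\OPT$ and call $k=n-q$ the \emph{recovery parameter}. The problem contains TSP for every $m$ and~$q$, as one sees by taking all the metrics equal.

Two approximation results were obtained in~\cite{GLW21}. For $m=2$ and arbitrary~$q$ there is a 4-approximation algorithm, and its analysis is tight. For constant~$q$ and arbitrary~$m$ there is a 2-approximation algorithm, which enumerates the common edges. The first algorithm starts from an optimal pair of spanning trees with $q$ common edges and is specific to two stages. The second one takes time exponential in~$q$. To our knowledge, neither ratio has been improved, and it has remained open whether~(\ref{rec}) admits a constant ratio when $m$ and~$q$ both belong to the input.

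We answer this question by giving a 3-approximation algorithm that runs in $O(mn^3)$ time (Section~\ref{sgen}). It meets the intersection constraint exactly, and it also improves the ratio for two stages. The algorithm first fixes a family of disjoint paths and then completes it to a tour in each metric. Such a two-phase scheme was used for the clustered TSP by Guttmann-Beck, Hassin, Khuller and Raghavachari~\cite{GHKR00}. In that problem the vertex sets of the paths are prescribed, whereas here only the number of paths is.

We then turn to fixed parameters (Section~\ref{sfix}). We prove that an $\alpha$-approximation algorithm for TSP yields the ratio $\alpha+\varepsilon$ for constant~$q$ and arbitrary~$m$, and also for constant~$k$ and $m=2$. In the first case the ratio thus drops from~2 to below~$3/2$. In both cases any further improvement would be an improvement for TSP.

\section{Recoverable traveling salesman problem}
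\label{sgen}

Throughout the paper $D=d_1+\dots+d_m$, which is again a metric. If $k=0$, then~(\ref{rec}) is TSP for the metric~$D$. So in the analysis below we assume that $1\leq k\leq n$.

We write $A+B$ for the union of two edge multisets with multiplicities added, and $\odd(A)$ for the set of vertices of odd degree in~$A$. An edge set~$P$ is a \emph{path cover} if every component of $(V,P)$ is a path, where a single vertex counts as a path. A path cover~$P$ consists of exactly $n-|P|$ paths. Let $\pc_k(D)$ be the minimum of $D(P)$ over the path covers with at most~$k$ paths. Since deleting an edge does not increase the cost, the minimum is attained by a cover with exactly~$k$ paths. We use two lower bounds on~$\OPT$.

\begin{obs}
$\sum_{i=1}^m\tsp(d_i)\leq\OPT$ and $\pc_k(D)\leq\OPT$.
\label{olb}
\end{obs}
\begin{proof}
The first bound follows by dropping the intersection constraint. For the second, let $P$ consist of $q$ edges common to the tours $X_1,\dots,X_m$ of an optimal solution. As $q<n$, the set~$P$ is a path cover with $k$ paths, and $D(P)=\sum_i d_i(P)\leq\sum_i d_i(X_i)$.
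\end{proof}

Our first goal is to approximate $\pc_k(D)$ within~$3/2$. For $k=1$ this was done by Hoogeveen~\cite{H91}, who added to a spanning tree a matching that may leave some vertices exposed. We extend his method to every~$k$. The number of exposed vertices has to be controlled exactly, because even one additional path would violate the intersection constraint. The following lemma provides this control.

\begin{lem}
Let $P$ be a path cover with exactly $k$ paths, and let $T\subseteq V$ satisfy $|T|\equiv k \pmod 2$. Then the complete graph on~$T$ has a matching of cost at most $D(P)/2$ that leaves at most $k$ vertices of~$T$ exposed.
\label{lmatch}
\end{lem}
\begin{proof}
Consider a path~$Q$ of the cover, and let $t_1,\dots,t_h$ be the vertices of~$T$ on~$Q$, in the order in which they appear. Split the edges $t_jt_{j+1}$, $1\leq j<h$, into two matchings:
\[
M^1_Q=\{t_jt_{j+1}\,:\, j \text{ odd}\},\qquad
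M^2_Q=\{t_jt_{j+1}\,:\, j \text{ even}\}.
\]
The triangle inequality gives
\begin{equation}
D(M^1_Q)+D(M^2_Q)\leq D(Q).
\label{ehalf}
\end{equation}
Call $Q$ \emph{odd} or \emph{even} according to the parity of~$h$. If $Q$ is odd, then each of the two matchings leaves exactly one of $t_1,\dots,t_h$ exposed. If $Q$ is even, which includes the case $h=0$, then $M^1_Q$ leaves none of them exposed and $M^2_Q$ leaves at most two.

Let $p$ be the number of odd paths. Then $p\equiv|T|\equiv k\pmod 2$, so the number $k-p$ of even paths is even. Divide the even paths into two families $\mathcal{A}$ and $\mathcal{B}$, each of size $(k-p)/2$, and define
\[
M'=\bigcup_{Q\notin\mathcal{B}}M^1_Q\;\cup\bigcup_{Q\in\mathcal{B}}M^2_Q,
\qquad
M''=\bigcup_{Q\notin\mathcal{B}}M^2_Q\;\cup\bigcup_{Q\in\mathcal{B}}M^1_Q .
\]
The matching $M'$ exposes one vertex of~$T$ on each odd path, at most two on each path of~$\mathcal{B}$, and none on the paths of~$\mathcal{A}$. This makes at most $p+2(k-p)/2=k$ exposed vertices. The same holds for $M''$, with $\mathcal{A}$ and $\mathcal{B}$ interchanged. By~(\ref{ehalf}) we have $D(M')+D(M'')\leq D(P)$, so the cheaper of the two matchings is as required.
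\end{proof}

\begin{lem}
A path cover~$P$ with at most $k$ paths and $D(P)\leq\frac32\pc_k(D)$ can be computed in $O(n^3)$ time.
\label{lcover}
\end{lem}
\begin{proof}
Let $F$ be a forest with $n-k$ edges of minimum cost under~$D$. It is found by stopping Kruskal's algorithm after $n-k$ edges. An optimal cover with exactly $k$ paths is such a forest, hence $D(F)\leq\pc_k(D)$.

Form a set~$R$ by choosing one vertex in each of the $k$ components of $(V,F)$, and let $T$ be the symmetric difference of $\odd(F)$ and~$R$. Since $|\odd(F)|$ is even, $|T|\equiv k\pmod 2$. Let $M$ be a cheapest matching on~$T$ that leaves at most $k$ vertices of~$T$ exposed, and let $U$ be the set of exposed vertices. If $|T|\leq k$, we can take $M=\emptyset$. Otherwise we add $k$ dummy vertices, join each of them to all of~$T$ at zero cost, and compute a minimum cost perfect matching in $O(n^3)$ time (see~\cite{S03}). Lemma~\ref{lmatch} yields $D(M)\leq\frac12\pc_k(D)$.

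Introduce a new vertex~$r$ and consider the multigraph on $V\cup\{r\}$ with the edges
\[
F+M+\{rv\,:\,v\in R\}+\{rv\,:\,v\in U\}.
\]
It is connected, because $R$ meets every component of~$F$. In the sum of the first and the third term, a vertex of~$V$ has odd degree exactly when it belongs to~$T$. The other two terms add one edge at each vertex of~$T$ and none at the remaining vertices of~$V$. Thus all vertices of~$V$ have even degree, and therefore so does~$r$. The degree of~$r$ equals $k+|U|\leq 2k$.

Take an Eulerian circuit and delete all visits to~$r$. What remains is a list of at most~$k$ walks that together visit all of~$V$ and cost $D(F)+D(M)$. Keep only the first occurrence of each vertex in this list, and discard the walks that become empty. Deleting an inner vertex of a walk does not increase its cost by the triangle inequality, and neither does deleting an end vertex. We obtain a path cover with at most~$k$ paths and cost at most $D(F)+D(M)\leq\frac32\pc_k(D)$.
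\end{proof}

The paths just constructed may be unrelated to the common part of an optimal solution. We therefore need a bound on the cost of completing an \emph{arbitrary} path cover. The construction in the next lemma is the standard adaptation of the Christofides--Serdyukov algorithm to rural postman problems (see~\cite{F79,GHKR00}), and the final shortcutting step also appears in~\cite{GLW21}.

\begin{lem}
For every metric~$d$ and every path cover~$P$, a tour $X\supseteq P$ with
$d(X)\leq d(P)+\frac32\tsp(d)$ can be computed in $O(n^3)$ time.
\label{lcompl}
\end{lem}
\begin{proof}
Let $V'$ be the set of vertices of degree at most one in~$P$, and note that $|V'|\geq 2$. For each path of~$P$ with at least one edge, create an auxiliary edge joining its two ends. Let $N$ be the set of these edges. Compute a minimum spanning tree~$S$ on~$V'$ and a minimum cost perfect matching~$J$ on $\odd(S+N)$, both under~$d$.

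Shortcutting an optimal tour to~$V'$ shows that $d(S)\leq\tsp(d)$. If $\odd(S+N)$ is nonempty, shortcutting the tour to this set gives a closed walk that splits into two perfect matchings. Hence $d(J)\leq\frac12\tsp(d)$.

The multigraph $(V',S+N+J)$ is connected and has even degrees. Take an Eulerian circuit and replace every edge of~$N$ by the path that it represents. The result is a closed walk of cost $d(S)+d(P)+d(J)$ that visits all of~$V$. View it as a cyclic sequence of vertices. For each path with at least one edge, mark the block of consecutive positions, including both ends, where this path was inserted. For each one-vertex path, mark one occurrence of its vertex. The paths are vertex disjoint, so every vertex of~$V$ is marked exactly once.

Delete all unmarked positions. This does not increase the cost and leaves every marked block intact. The remaining cyclic sequence is a tour containing~$P$.
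\end{proof}

\begin{algorithm}
\begin{small}
$D\leftarrow d_1+\dots+d_m$, $k\leftarrow n-q$\;
\If{$k=0$}{compute a tour~$X$ for the metric~$D$ by the Christofides--Serdyukov algorithm\;
\Return{$m$ copies of $X$}}
compute a path cover~$P$ with at most $k$ paths for the metric~$D$ by Lemma~\ref{lcover}\;
\For{$i\leftarrow 1$ \KwTo $m$}{complete $P$ to a tour~$X_i$ for the metric~$d_i$ by Lemma~\ref{lcompl}\;}
\Return{$X_1,\dots,X_m$}
\caption{Algorithm for \textsc{Rec TSP}}
\label{alg}
\end{small}
\end{algorithm}

Algorithm~\ref{alg} combines the two phases and gives our main theorem.

\begin{thm}
Algorithm~\ref{alg} is a 3-approximation algorithm for \textsc{Rec TSP}, for all $m$ and~$q$. It runs in $O(mn^3)$ time.
\label{tmain}
\end{thm}
\begin{proof}
For $k=0$ the ratio is~$3/2$. Let $k\geq1$. Every tour returned contains~$P$, and $|P|\geq n-k=q$, so the solution is feasible. Applying Lemma~\ref{lcompl}, Lemma~\ref{lcover} and Observation~\ref{olb} in turn, we get
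\[
\sum_{i=1}^m d_i(X_i)\;\leq\; D(P)+\frac32\sum_{i=1}^m\tsp(d_i)
\;\leq\;\frac32\pc_k(D)+\frac32\sum_{i=1}^m\tsp(d_i)\;\leq\;3\,\OPT .
\]
Computing~$D$ takes $O(mn^2)$ time, and each of the $m+1$ subsequent calls takes $O(n^3)$ time.
\end{proof}

\section{Recoverable traveling salesman problem with a fixed parameter}
\label{sfix}

If $q$ is constant, then the common edges can be enumerated. If $k$ is constant and $m=2$, then the remaining edges can be enumerated instead. In both cases we are left with a routing problem that has a bounded number of terminals. Throughout this section we fix $\varepsilon>0$ and a polynomial $\alpha$-approximation algorithm for TSP, where $\alpha>1$.

We need a result of Traub, Vygen and Zenklusen. An \emph{interface} on a vertex set~$V'$ is a triple $\Phi=(I,T,\mathcal{C})$, where $T\subseteq I\subseteq V'$, $|T|$ is even, and $\mathcal{C}$ is a partition of~$I$. A \emph{$\Phi$-tour} is a multiset~$W$ of edges on~$V'$ such that:
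\begin{itemize}
\item[(i)] $\odd(W)=T$;
\item[(ii)] $(V',W)$ becomes connected when $I$ is contracted to a single vertex;
\item[(iii)] each class of~$\mathcal{C}$ lies in one component of $(V',W)$.
\end{itemize}

\begin{thm}[\cite{TVZ22}]
If $|I|$ is bounded by a constant, then a $\Phi$-tour whose cost is at most $\alpha+\varepsilon$ times the minimum can be computed in polynomial time.
\label{ttvz}
\end{thm}

A $\Phi$-tour may visit a vertex many times. To use it as the common part of two tours, we must shortcut it in a way that suits both of them at once. Let $\emptyset\neq I\subseteq V'$ and let $N_1,N_2$ be perfect matchings on~$I$. An edge set~$W$ on~$V'$ is a \emph{connector} for $(V',N_1,N_2)$ if each of the multigraphs $W+N_1$ and $W+N_2$ is a single cycle through all of~$V'$. Two parallel edges count as a cycle here. The next lemma rests on a classical splitting-off argument for Eulerian graphs (see~\cite{F90}).

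\begin{lem}
Let $d$ be a metric on~$V'$. Let $W$ be an edge multiset such that $\odd(W)=I$ and both $(V',W+N_1)$ and $(V',W+N_2)$ are connected. Then a connector~$W'$ for $(V',N_1,N_2)$ with $d(W')\leq d(W)$ can be computed in polynomial time.
\label{lsplit}
\end{lem}
\begin{proof}
To \emph{split off} two edges $vu$ and $vu'$ means to replace them by~$uu'$, or simply to delete them if $u=u'$. This operation preserves the parity of every degree, lowers the number of edges, and does not increase the cost.

\begin{cla}
Let $G$ be a connected loopless multigraph with even degrees, and let $e_1,e_2,e_3$ be distinct edges at a vertex~$v$. At most one of the three pairs of these edges disconnects~$G$ when it is split off.
\label{cthree}
\end{cla}

To prove the claim, write $e_j=vu_j$ and let $\delta(A)$ be the set of edges of~$G$ with exactly one end in~$A$. Every $|\delta(A)|$ is even. Suppose that splitting off $e_1,e_2$ disconnects~$G$, and let $A$ be the vertex set of a resulting component that does not contain~$v$. Then $\delta(A)\subseteq\{e_1,e_2\}$. As $\delta(A)$ is nonempty and has even size, $\delta(A)=\{e_1,e_2\}$. Hence $u_1,u_2\in A$ and $u_3\notin A$.

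Suppose that a second pair, say $e_1,e_3$, disconnects~$G$ as well. In the same way we get a set~$B$ with $\delta(B)=\{e_1,e_3\}$, $u_1,u_3\in B$ and $v,u_2\notin B$. Now $\delta(A\cap B)\subseteq\{e_1,e_2,e_3\}$, and among $v,u_1,u_2,u_3$ only~$u_1$ lies in $A\cap B$. Thus $\delta(A\cap B)=\{e_1\}$ has odd size. This contradiction proves the claim.

Both $W+N_1$ and $W+N_2$ are connected and have even degrees. While some vertex has degree at least three in~$W$, choose three edges of~$W$ at this vertex. By Claim~\ref{cthree}, each of the two multigraphs excludes at most one of the three pairs. So some pair can be split off with both multigraphs staying connected, and we split it off.

After at most $|W|$ steps we reach a multiset~$W'$ with $\odd(W')=I$ and all degrees at most two. The vertices of~$I$ have degree one in~$W'$. The other vertices have even degree, which is positive by connectivity, so they have degree two. Therefore $W'+N_1$ and $W'+N_2$ are connected and 2-regular, and $W'$ is a connector.
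\end{proof}

\begin{lem}
Let $d$ be a metric on~$V'$ and let $|I|$ be bounded by a constant. In polynomial time one can either decide that $(V',N_1,N_2)$ has no connector, or find a connector whose cost is at most $\alpha+\varepsilon$ times the minimum.
\label{lconn}
\end{lem}
\begin{proof}
Enumerate the perfect matchings~$\Pi$ on~$I$ for which both $(I,\Pi+N_1)$ and $(I,\Pi+N_2)$ are connected. Their number is bounded by a constant. Regard each of them as a partition of~$I$ into pairs, and compute a $\Phi$-tour~$W$ for $\Phi=(I,I,\Pi)$ by Theorem~\ref{ttvz}.

By~(iii) and the choice of~$\Pi$, all of~$I$ lies in one component of $W+N_i$, for $i=1,2$. By~(ii), every vertex of~$V'$ is connected to~$I$ in~$W$. Hence Lemma~\ref{lsplit} applies and turns~$W$ into a connector of no larger cost. We return the cheapest connector found, and report that none exists if no~$\Pi$ was enumerated.

Suppose that a connector exists, and let $W^*$ be a cheapest one. It is obtained from a cycle by deleting the nonempty matching~$N_1$. So it consists of disjoint paths that cover~$V'$ and whose ends are exactly the vertices of~$I$. Let $\Pi^*$ pair the two ends of each path. Since $W^*+N_i$ is a cycle, so is $\Pi^*+N_i$, and $\Pi^*$ is enumerated. Moreover, $W^*$ is a $\Phi$-tour for $\Phi=(I,I,\Pi^*)$. The connector found for~$\Pi^*$ therefore costs at most $(\alpha+\varepsilon)d(W^*)$.
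\end{proof}

It remains to relate connectors to tours. For a nonempty path cover~$P$, let $V_P$ be the set of vertices of degree at most one in~$P$, and let $I_P$ be the set of vertices of degree exactly one. Let $N_P$ be the perfect matching on~$I_P$ that pairs the ends of each path with at least one edge. Note that $0<|I_P|\leq2|P|$. Replacing these paths by the edges of~$N_P$, or conversely, gives the following correspondence.

\begin{obs}
The tours containing~$P$ are exactly the sets $P+W$, where $W$ is an edge set on~$V_P$ such that $W+N_P$ is a single cycle through all of~$V_P$.
\label{ocorr}
\end{obs}

\begin{thm}
If TSP has a polynomial $\alpha$-approximation algorithm, then for every fixed $\varepsilon>0$ \textsc{Rec TSP} has a polynomial $(\alpha+\varepsilon)$-approximation algorithm in each of the following cases:
\begin{itemize}
\item[(a)] $q$ is constant and $m$ is arbitrary;
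\item[(b)] $k=n-q$ is constant and $m=2$.
\end{itemize}
Conversely, a $\beta$-approximation algorithm for either case gives a $\beta$-approximation algorithm for TSP.
\label{tfix}
\end{thm}
\begin{proof}
For $q=0$ the problem separates into $m$ instances of TSP, and for $q=n$ it is a single instance. Assume that $0<q<n$. Let $X_1^*,\dots,X_m^*$ be an optimal solution and let $P^*$ consist of $q$ of its common edges.

(a) Enumerate the $n^{O(q)}$ path covers~$P$ with $q$ edges. For each of them and each stage~$i$, apply Lemma~\ref{lconn} to $(V_P,N_P,N_P)$ with the metric~$d_i$. A connector exists, since $P$ is contained in some tour. Let $W_i$ be the connector found and put $X_i=P+W_i$. By Observation~\ref{ocorr}, the sets $X_1,\dots,X_m$ are tours, and they share the $q$ edges of~$P$. We return the cheapest of these solutions.

For $P=P^*$ the set $X_i^*\setminus P^*$ is a connector, and so
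\[
d_i(X_i)\leq d_i(P^*)+(\alpha+\varepsilon)\,d_i(X_i^*\setminus P^*)\leq(\alpha+\varepsilon)\,d_i(X_i^*).
\]
Summing over~$i$ gives the desired bound.

(b) Enumerate the $n^{O(k)}$ pairs $(P_1,P_2)$ of path covers with $k$ edges each, such that every vertex has the same degree in~$P_1$ as in~$P_2$. For such a pair $V_{P_1}=V_{P_2}$ and $I_{P_1}=I_{P_2}$. Apply Lemma~\ref{lconn} to $(V_{P_1},N_{P_1},N_{P_2})$ with the metric $D=d_1+d_2$. If it returns a connector~$W$, then $X_1=P_1+W$ and $X_2=P_2+W$ are tours by Observation~\ref{ocorr}. They share the $n-k=q$ edges of~$W$. We return the cheapest of these solutions.

Consider the sets $P_i=X_i^*\setminus P^*$, $i=1,2$. Each of them is a path cover with $k$ edges, and in each of them a vertex~$v$ has degree $2-\deg_{P^*}(v)$. So this pair is enumerated. By Observation~\ref{ocorr}, $P^*$ is a connector for it. The corresponding solution costs
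\[
d_1(P_1)+d_2(P_2)+D(W)\leq d_1(P_1)+d_2(P_2)+(\alpha+\varepsilon)D(P^*)\leq(\alpha+\varepsilon)\,\OPT .
\]

For the converse, given a metric~$d$, take $m=2$ and $d_1=d_2=d$. Then $\OPT=2\,\tsp(d)$, and the cheaper tour of a $\beta$-approximate solution costs at most $\beta\,\tsp(d)$.
\end{proof}

With the algorithm of~\cite{KKO23} and a sufficiently small~$\varepsilon$, Theorem~\ref{tfix} gives deterministic algorithms with a ratio strictly below~$3/2$ in both cases.

\section{Conclusions}

The recoverable traveling salesman problem with metric costs admits a constant approximation ratio that depends neither on the number of stages nor on the size of the required intersection. The ratio~3 proved here is also smaller than the ratio~4 known for two stages. For a fixed intersection parameter, and for two stages with a fixed recovery parameter, the approximation threshold of the problem equals that of TSP.

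We do not claim that~3 is the best possible ratio in general. Algorithm~\ref{alg} chooses the ends of the common paths without regard to the cost of connecting them, and coordinating the two phases is a natural way to look for an improvement. Our proof of Theorem~\ref{tfix}(b) covers only two stages, since Lemma~\ref{lsplit} needs more pairs of edges than there are multigraphs to keep connected.

\end{document}
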